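# A Speed Limit for Second Sound in Holographic Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that second sound is slower than first sound in every stable, homogeneous superfluid dual to Einstein gravity in $AdS_4$ with a Maxwell field and a charged scalar. The bound holds with full backreaction, at every nonzero temperature, and for any scalar potential and charge. It follows from a quantitative bound on fourth sound in terms of the superfluid fraction. For the standard probe model I also show that a stable condensed phase exists at all $T<T_c$, so that the bound needs no hypothesis there, and that the limiting value $c^2=1/2$ cannot be lowered. In the probe limit the bound extends to all higher dimensions.

## I. Introduction: Sound in a Holographic Superfluid

A superfluid carries two kinds of sound. In a conformal theory in 2+1 dimensions, symmetry fixes the speed of first sound, $c_1^2=1/2$. The speed $c_2$ of second sound depends on the dynamics. So does the speed $c_4$ of fourth sound, the wave that survives when the normal component is held still.

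Herzog's lectures [1] end with a computation of second sound in the holographic superfluid of refs. [2, 3, 4]. That computation is numerical, neglects backreaction, and treats two order parameters, of dimensions $\Delta=1$ and 2. It finds a speed that vanishes at a second order phase transition and levels off as $T\to0$.

Later work has filled in many cases. Ref. [5] treated other potentials numerically, and refs. [6, 7] included backreaction, again numerically. Analytic results are available near $T_c$ [8] and at or near zero temperature [9, 10]. Most recently, Yu [11] solved one tuned probe model in $AdS_5$ exactly, finding $c_2^2=\frac13(1-T^4/T_c^4)$. In these examples second sound stays below first sound. I know of no earlier proof that it must, even in the probe limit. (The bound of ref. [12] is a different statement, about first sound in non-conformal plasmas at high temperature.)

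The main result of this paper is that a stable holographic superfluid in 2+1 dimensions satisfies

$$
c_2^2\;\le\; c_4^2\;<\;\frac12\left[1-\left(\frac{4n_n}{4n_n+7n_s}\right)^2\right]\;<\;c_1^2 , \tag{1}
$$

where $n_s$ and $n_n$ are the superfluid and normal charge densities. No expansion in temperature or in the strength of gravity is involved.

The paper is arranged as follows:

- The rest of this section explains why hydrodynamics does not imply eq. (1).
- Section II describes the models, defines stability, and states the result precisely.
- Section III gives the proof. The idea is to use the London response of the black brane as a trial perturbation of its electric flux.
- Section IV treats the probe limit. It removes the stability hypothesis for the model of ref. [1], shows that $1/2$ is optimal, and goes to higher dimensions.

### A. What Hydrodynamics Allows

Let $\epsilon(s,n)$ be the energy density as a function of entropy and charge density, with $n=n_s+n_n$. The London equation reads $\mathbf J=-(n_s/\mu)\mathbf A$, so the coefficient called $n_s$ in ref. [1] is $n_s/\mu$ here. I take two formulas from conformal two-fluid hydrodynamics, eqs. (2.21) and (2.24) of ref. [6]:

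$$
c_4^2=\frac{n_s}{\mu}\,\epsilon_{nn},\qquad
c_4^2=\frac{\mu n_s\,c_1^2+(sT+\mu n_n)\,c_2^2}{sT+\mu n}. \tag{2}
$$

Here $\epsilon_{nn}=(\partial^2\epsilon/\partial n^2)_s$. The second formula makes $c_4^2$ a weighted average of $c_1^2$ and $c_2^2$, so it is enough to bound $c_4$. In the probe limit $sT$ dominates and $c_2=c_4$.

Consider the convex, scale invariant equation of state $\epsilon=s^{3/2}+n^2s^{-1/2}$ with $n_s=3n/5$. It gives $c_4^2=3/5$ and $1/2<c_2^2\le3/4$. Thermodynamic stability, positive densities and subluminal sound are therefore compatible with $c_2>c_1$. The bound has to come from gravity.

## II. Hairy Black Branes

### A. The Model

With the AdS radius and gauge coupling scaled to one, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{R+6}{2\kappa^2}-\frac14F^2-(\partial\psi)^2-K(\psi)(\partial\theta-A)^2-V(\psi)\right]. \tag{3}
$$

The smooth functions $V$ and $K\ge0$ are arbitrary, except that both are $O(\psi^2)$ at small $\psi$. The Abelian Higgs model has $K=\psi^2$, with the scalar charge absorbed into $\kappa$. General $K$ includes the models of ref. [13].

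I consider static solutions with $\theta=0$ and

$$
ds^2=\frac1{z^2}\left(-N^2f\,dt^2+dx^2+dy^2+\frac{dz^2}{f}\right),\qquad A=\phi(z)\,dt .
$$

At the boundary, $N=f=1$, $\phi=\mu>0$, and $\psi=O(z^\Delta)$ with $\Delta>1/2$. The scalar boundary condition is source free and scale invariant. The horizon is a simple zero of $f$ at $z=z_h$, where $\phi=0$. I set $z_h=1$ and mark horizon values with a subscript $h$. Then $s=2\pi/\kappa^2$ and $4\pi T=-N_hf_h'$. The solution is a superfluid if $K(\psi)$ does not vanish identically.

Introduce the electric flux $Q=-\phi'/N$, which equals $n$ at the boundary, and

$$
\sigma=\frac{2K}{z^2},\qquad p=\frac{f}{\kappa^2z^3},\qquad
\mathcal K=\frac{\psi'^2}{z^2}+\frac{Q'^2}{2\sigma},\qquad
U=\frac{V-3/\kappa^2}{z^4}+\frac{Q^2}{2}.
$$

Throughout, $Q'$ is $\sigma$ times a bounded function, so $\mathcal K$ makes sense where $\sigma$ vanishes. The field equations are

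$$
p'=f\mathcal K+U,\qquad N'=-\kappa^2z^3\mathcal K N,\qquad Q'=-\frac{\sigma\phi}{Nf}, \tag{4}
$$

$$
\left(\frac{2Nf\psi'}{z^2}\right)'=\frac{NV_\psi}{z^4}-\frac{K_\psi\phi^2}{z^2Nf}. \tag{5}
$$

In particular, $N$ is a non-increasing function of $z$.

It is convenient to use the coordinate $r=\int_z^1N\,dz$, which runs from $0$ at the horizon to $\ell$ at the boundary. A dot denotes $d/dr$. Define

$$
G=N^2f,\qquad \lambda=\frac1{sT},\qquad \gamma=4\pi Tz^2,\qquad \Gamma=\frac{\gamma Nz}{G}.
$$

Then

$$
\dot\phi=Q,\qquad \dot Q=\frac{\sigma\phi}{G},\qquad \dot G=\gamma\,(1+\lambda\phi Q). \tag{6}
$$

The last equation is the radial conservation law of ref. [14]. Eqs. (4) and (5) imply that $G'/(2\kappa^2Nz^2)+\phi Q$ is constant, and its horizon value is $-sT$.

If $Q_h$ vanished, eq. (6) would force $\phi\equiv0$. Since $\mu>0$, we have $Q_h>0$, and hence

$$
Q\ge Q_h,\qquad \phi\ge Q_hr\ge N_hQ_h(1-z). \tag{7}
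$$

The probe limit $\kappa\to0$ is the case $\lambda=0$, $N=1$, $f=1-z^3$. Every formula in Section III remains valid there.

### B. Stability

Any pair $\psi(z)$, $Q(z)$, together with a horizon position $z_h$, defines initial data with zero extrinsic curvature. Gauss's law fixes the momentum conjugate to $\theta$. The Hamiltonian constraint is the first of eqs. (4), a linear equation for $p$ to be solved with $p(z_h)=0$.

Such data have entropy density $s=2\pi/\kappa^2z_h^2$, charge density $n=Q|_{z=0}$, and an energy density $E$. I will only compare data with the same $\psi$. The scalar counterterms then cancel, and the difference in $E$ is minus the difference in $p$ as $z\to0$.

I call a solution **stable** if it belongs to a smooth family of solutions with equation of state $\epsilon(s,n)$, and all nearby data satisfy

$$
E\ge\epsilon(s,n). \tag{8}
$$

The equation of state obeys $d\epsilon=T\,ds+\mu\,dn$ and $\epsilon(c^2s,c^2n)=c^3\epsilon(s,n)$.

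**Theorem 1.** *Every stable superfluid solution of the action (3) has $0<n_s<n$ and satisfies eq. (1). Away from the probe limit, $c_2^2<c_4^2$.*

Three remarks may help to place the hypothesis.

- Eq. (8) says that the solution locally minimizes the energy at fixed entropy and charge. Any equilibrium phase must do so, and metastable phases qualify too.
- Eq. (8) is a local Penrose inequality. Refs. [15, 16] use such inequalities to test black holes for stability. Ref. [17] derives Penrose-like inequalities from bounds on the specific heat, which is the reverse of the logic here.
- The proof uses eq. (8) along one explicit family of data. A solution that violated eq. (1) would come with an explicit perturbation that lowers its energy at fixed entropy and charge.

## III. Beyond Hydrodynamics: The Bound from Gravity

By eq. (2), we need to control $n_s$ and $\epsilon_{nn}$. I take them in turn and then combine the estimates.

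### A. The London Equation

Turn on static perturbations $A_x=a$ and $g_{tx}=-h/z^2$. They obey the linear equations (compare ref. [6])

$$
(G\dot a)^{\cdot}=\sigma a+Q\dot h,\qquad (\dot h/\gamma)^{\cdot}=\lambda\,(Qa)^{\cdot}. \tag{9}
$$

The normal component is at rest when $h$ vanishes at both the horizon and the boundary. If we normalize $a(\ell)=\mu$, the London equation gives $n_s=\dot a(\ell)$.

To solve eq. (9), let $b$ be the solution of

$$
(G\dot b)^{\cdot}=(\sigma+\lambda\gamma Q^2)\,b \tag{10}
$$

that is regular at the horizon, with $b(0)>0$. It is positive and non-decreasing. Define

$$
\Xi(r)=\int_0^r\gamma Qb\,dr,\qquad M=\Xi(\ell),\qquad \Lambda(r)=\int_r^\ell\gamma b\,dr .
$$

Eq. (6) gives $(G\dot\phi)^{\cdot}=(\sigma+\lambda\gamma Q^2)\phi+\gamma Q$. It follows that

$$
a=b-\lambda M\phi,\qquad h=\lambda(\Xi-MG)
$$

solve eq. (9), with $\dot h=\lambda\gamma(Qa-M)$ and $h(0)=h(\ell)=0$. The same equation gives the Wronskian

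$$
G\,(bQ-\phi\dot b)=\Xi . \tag{11}
$$

Two combinations will be useful:

$$
Y=Gb-\lambda\phi\,\Xi,\qquad J=G\dot b-\lambda Q\,\Xi .
$$

From eqs. (6), (10) and (11),

$$
\dot Y=\gamma b+J,\qquad \dot J=\frac{\sigma Y}{G},\qquad \phi J=QY-\Xi . \tag{12}
$$

Both $Y$ and $J$ vanish at the horizon, and $\dot Y(0)>0$. The first two equations then show that $Y>0$ and $J\ge0$ outside the horizon.

At the boundary, $Y=a$ and $J=\dot a$. So $a(\ell)>0$, and we may scale $b$ to make $a(\ell)=\mu$. Eq. (12) now yields

$$
n_s=J(\ell)=\int_0^\ell\frac{\sigma Y}{G}\,dr>0,\qquad \mu n_n=M>0 . \tag{13}
$$

As a check, $\dot b/b$ at the boundary equals $n_s/\mu+n_n^2/(sT+\mu n_n)$. This is the known weight of the pole in the conductivity [10].

I need two lower bounds on $\Lambda$. In terms of $u=Y/\phi>0$, they are

$$
\Lambda\ge\frac13\,\Gamma\phi\,(u+\lambda\Xi),\qquad \Lambda(0)\ge\frac14N_hQ_h . \tag{14}
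$$

For the first, note that $b$ and $N$ are both non-decreasing toward the boundary. Thus $\Lambda\ge 4\pi T\,bNz^3/3=\Gamma Gb/3$, and $Gb=\phi(u+\lambda\Xi)$.

For the second, eq. (11) shows that $b/\phi$ decreases with $r$ to its boundary value $1+\lambda M$. Therefore $M\ge(1+\lambda M)\int\gamma\phi Q\,dr$. Integrating the last of eqs. (6) gives $\lambda\int\gamma\phi Q\,dr=1-\int\gamma\,dr$. Together these imply $(1+\lambda M)\int\gamma\,dr\ge1$. Using eq. (7),

$$
\Lambda(0)\ge\frac{\int\gamma\phi\,dr}{\int\gamma\,dr}
\ge N_hQ_h\,\frac{\int_0^1Nz^2(1-z)\,dz}{\int_0^1Nz^2\,dz}\ge\frac14N_hQ_h .
$$

The last step is Chebyshev's integral inequality for the measure $3z^2dz$, applied to the non-increasing functions $N$ and $1-z$.

### B. The Compressibility

Keep $\psi$ fixed, move the horizon to $z=e^\tau$, and replace $Q$ by $Q+\tau q$. Here $q$ is any function with $\dot q/\sigma$ bounded and smooth near the horizon. Expanding eq. (8) to second order in $\tau$ gives

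$$
\epsilon_{nn}\nu^2-2\mu\nu+2\mu n\le\mathcal R[q],\qquad \nu=2n+q(\ell), \tag{15}
$$

where

$$
\mathcal R[q]=2N_hQ_h(Q_h+q_h)-4\pi T\mathcal K_h+\int_0^\ell\left[q^2+\frac{G\dot q^2}{\sigma}+\Gamma\phi\,(2-\lambda\phi q)\,\dot q\right]dr . \tag{16}
$$

The calculation is in the appendix. The potential $V$ does not appear in $\mathcal R$, which is why the final bound does not depend on it. For the Reissner–Nordström brane with constant $q$, the deformed data are again static solutions, and both sides of eq. (15) equal $2n^2+2nq+q^2$.

### C. Second Sound

The aim is to find a $q$ with $\mathcal R[q]<2M$. Take

$$
q=-kj,\qquad j=Q-J,\qquad k=\frac67 .
$$

The function $j$ interpolates between the horizon charge $j(0)=Q_h$ and the normal density $j(\ell)=n_n$. From eqs. (6) and (12), and $J\ge0$,

$$
\frac{dj}{dr}=\frac{\sigma\phi}{G}(1-u),\qquad \phi j=\phi Q(1-u)+\Xi,\qquad \phi Q\ge\frac{\Xi}{u}. \tag{17}
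$$

The first of these shows that $q$ is admissible.

The function $\phi-Y$ vanishes at both ends of the interval, has derivative $j-\gamma b$, and equals $(G/\sigma)\,dj/dr$. Two integrations by parts give

$$
\int_0^\ell\left[j^2+\frac G\sigma\Big(\frac{dj}{dr}\Big)^2\right]dr=\int_0^\ell\gamma b\,j\,dr=M-\int_0^\ell\frac{\sigma\phi}{G}\,u\Lambda\,dr .
$$

Integrating the definition of $M$ by parts also gives

$$
M=Q_h\Lambda(0)+\int_0^\ell\frac{\sigma\phi}{G}\,\Lambda\,dr .
$$

Insert these in eq. (16) and use $\mathcal K_h\ge0$. The result is

$$
2M-\mathcal R\;\ge\;(2-k^2)Q_h\Lambda(0)-2(1-k)N_hQ_h^2+\int_0^\ell\frac{\sigma\phi}{G}\,\mathcal I\,dr , \tag{18}
$$

$$
\mathcal I=(2-k^2+k^2u)\,\Lambda+\Gamma\phi\,(1-u)\,(2k+k^2\lambda\phi j).
$$

By eq. (14), the two terms outside the integral add up to at least

$$
\left[\frac{2-k^2}{4}-2(1-k)\right]N_hQ_h^2=\frac{3}{98}N_hQ_h^2>0 .
$$

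For the integrand, eq. (17) gives

$$
(1-u)\,\phi j=\phi Q(1-u)^2+\Xi(1-u)\ge\Xi\,\frac{1-u}{u}.
$$

Combining this with the first of eqs. (14),

$$
\begin{aligned}
\frac{\mathcal I}{\Gamma\phi}&\ge\frac{(2-k^2+k^2u)(u+\lambda\Xi)}{3}+2k(1-u)+k^2\lambda\Xi\,\frac{1-u}{u}\\[4pt]
&=\frac{36u^2-190u+252}{147}+\lambda\Xi\left[\frac{2-k^2}{3}+k^2\,\frac{u^2-3u+3}{3u}\right].
\end{aligned}
$$

The two quadratics have discriminants $-188$ and $-3$, so $\mathcal I\ge0$. Hence $\mathcal R<2M=2\mu n_n$.

Eq. (15) now reads

$$
\epsilon_{nn}\nu^2<2\mu(\nu-n_s),\qquad \nu=2n-kn_n=2n_s+\frac87n_n .
$$

Therefore

$$
c_4^2=\frac{n_s\epsilon_{nn}}{\mu}<\frac{2n_s(\nu-n_s)}{\nu^2}=\frac12\left[1-\left(\frac{\nu-2n_s}{\nu}\right)^2\right],
$$

which is the middle inequality of eq. (1). The statements about $c_2$ follow from the weighted average in eq. (2). This proves Theorem 1. ∎

## IV. The Probe Limit

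When $\kappa\to0$, the energy density is $1/\kappa^2z_h^3$ plus a finite matter contribution $F$. Fixed entropy then means fixed temperature, and increasing $n$ at $z_h=1$ is the same as cooling at fixed charge.

### A. The Phase Transition

Take $K=\psi^2$ and $V=\Delta(\Delta-3)\psi^2$, with $\psi\sim z^\Delta$ at the boundary and $\Delta>1/2$. The cases $\Delta=1$ and 2 are those of ref. [1].

**Theorem 2.** *There is a critical density $n_c>0$ with the following properties.*

1. *For $0<n\le n_c$, every solution has $\psi\equiv0$.*
2. *For $n>n_c$, exactly one solution has $\psi>0$. It depends smoothly on $n$ and minimizes the energy among all the data of Section II B with the same $s$ and $n$. It is therefore stable and obeys eq. (1).*
3. *The transition is second order, with $\langle\mathcal O\rangle\propto(n-n_c)^{1/2}$ to leading order.*

Zheng [18] has constructed hairy black holes rigorously near the bifurcation point, with backreaction and spherical horizons. Yu [11] showed by an energy identity that a nodeless probe condensate is the unique global minimum; eq. (21) below is the homogeneous $AdS_4$ form of that identity. Beyond it, I need existence and smooth dependence at all $n>n_c$, in both quantizations.

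*The energy.* Write $\psi=z^\Delta v$ and $\omega=z^{2\Delta-2}$, so that $\sigma=2\omega v^2$. Adding the usual counterterm $\Delta\psi^2/z^3$ and integrating by parts gives

$$
F=\mathcal E[v]+\frac12\int_0^1\left(Q^2+\frac{fQ'^2}{\sigma}\right)dz,\qquad
\mathcal E[v]=\int_0^1\omega\left(fv'^2+\Delta^2zv^2\right)dz .
$$

Minimizing over $Q$ at fixed $n$ leaves $\mathcal E+W$, where

$$
W=\max_{\phi(1)=0}\left[n\phi(0)-\frac12\int_0^1\left(\phi'^2+\frac{\sigma\phi^2}{f}\right)dz\right]=\frac{\mu n}{2}=\frac{n^2}{2C}.
$$

Here $C$ is the minimum of $\int(\chi'^2+\sigma\chi^2/f)\,dz$ subject to $\chi(0)=1$ and $\chi(1)=0$.

Since $\phi^2/f\le\int\phi'^2dz$, $W$ is a smooth function of $\sigma\in L^1$. Its second derivative along $\delta\sigma$ is $\int(\delta\phi'^2+\sigma\delta\phi^2/f)\,dz$, where $\delta\phi$ is the change in the maximizer. This is positive unless $\delta\sigma=0$.

*Existence.* Let $\mathcal H$ be the Hilbert space with squared norm $\mathcal E$. The Cauchy–Schwarz inequality gives

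$$
v(z)^2\le c\,\mathcal E[v]\left(1+\left|\int_{1/2}^z\frac{dz}{\omega f}\right|\right). \tag{19}
$$

For $\Delta>1/2$, the right side times $\omega$ is integrable. The Arzelà–Ascoli theorem and dominated convergence then show that $\mathcal H$ embeds compactly in $L^2(\omega\,dz)$. So $\mathcal E+W$ has a minimizer, which we may take to be non-negative. It satisfies

$$
(\omega fv')'=\omega\left(\Delta^2z-\frac{\phi^2}{f}\right)v,\qquad \omega fv'\to0\ \text{ at both ends}. \tag{20}
$$

Integrate eq. (20) from either end and insert eq. (19). Each iteration gains a factor $z^2$ at the boundary, and one iteration removes the logarithm at the horizon. Thus $v$ is bounded, and the solution is source free and regular. By uniqueness for these integral equations, either $v\equiv0$ or $v>0$ on $[0,1]$.

*The threshold.* Let $n_c^2$ be the minimum of $\mathcal E[v]\big/\!\int\omega(1-z)^2v^2f^{-1}dz$, attained at $v_0>0$ with $\mathcal E[v_0]=1$. Any solution with $v\not\equiv0$ has $0<\phi<n(1-z)$ for $z<1$. By eq. (20) it also has $\mathcal E[v]=\int\omega\phi^2v^2f^{-1}dz$. These force $n>n_c$.

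Conversely, $v=\varepsilon v_0$ has energy $n^2/2+(1-n^2/n_c^2)\varepsilon^2+O(\varepsilon^4)$. For $n>n_c$ the minimizer is therefore nonzero.

*Uniqueness.* Let $(v,Q)$ be a positive solution and $(\tilde v,\tilde Q)$ any data with the same $n$. Use $\mu n=-\int(\phi\tilde Q)'dz$, complete the squares, and apply eq. (20). This gives

$$
\tilde F-F=\int_0^1\left[\omega fv^2\left(\frac{\tilde v}{v}\right)'^{\,2}+\frac12(\tilde Q-Q)^2+\frac{f}{2\tilde\sigma}\left(\tilde Q'+\frac{\tilde\sigma\phi}{f}\right)^2\right]dz . \tag{21}
$$

Every positive solution is thus a global minimizer. Equality requires $\tilde Q=Q$ and $\tilde\sigma=\sigma$, so there is only one.

*Smoothness.* The Hessian of $\mathcal E+W$ in a direction $\eta$ is $2\int\omega fv^2(\eta/v)'^2dz$ plus the second derivative of $W$ along $\delta\sigma=4\omega v\eta$. It is positive for $\eta\ne0$. On $\mathcal H$ it is twice the identity plus a compact operator, so it is invertible. The minimizer is continuous in $n$ by compactness and uniqueness, and hence smooth by the implicit function theorem.

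*The order of the transition.* By compactness, the minimizer tends to zero as $n\downarrow n_c$. The eigenvalue $n_c^2$ is simple and the functional is even in $v$. Lyapunov–Schmidt reduction therefore gives

$$
F=\frac{n^2}{2}+\left(1-\frac{n^2}{n_c^2}\right)\varepsilon^2+\beta\varepsilon^4+\dots
$$

At $n=n_c$, the coefficient $\beta$ is half the second derivative of $W$ along $2\omega v_0^2$, so $\beta>0$. Thus $\varepsilon\propto(n-n_c)^{1/2}$ and $F-n^2/2\propto-(n-n_c)^2$ at leading order. ∎

### B. The Constant 1/2 Is Optimal

The numerics of refs. [1, 5] indicate that $c_2^2$ approaches $1/2$ at low temperature when $\Delta=2$. For that model I now show

$$
\limsup_{T\to0}c_2^2=\frac12 . \tag{22}
$$

Below, $c$ stands for various positive constants.

For $\Delta=2$, eq. (19) gives $\sigma\le c\,\mathcal Ez$ on $z\le1/2$. Take the trial function $\chi=\max(1-z/\delta,0)$ with $\delta=\frac12(1+\mathcal E)^{-1/3}$. It shows that $C\le c(1+\mathcal E)^{1/3}$, and so $F=\mathcal E+n^2/2C\ge c\,n^{3/2}$ at large $n$. Since $\mu=dF/dn$, this growth requires $\limsup n\epsilon_{nn}/\mu\ge1/2$.

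Next, scaling up any fixed positive $v$ makes $C$ as large as we like, so $F=o(n^2)$. Because $F\ge\mu n/2$, we get $\mu/n\to0$. Eq. (13), with $b=a\le\mu$, gives $\mu n_n\le3\mu\int Q\,dz=3\mu^2$. Hence $n_s/n\to1$.

Finally, $c_2^2=(n_s/n)(n\epsilon_{nn}/\mu)$, and Theorem 1 bounds it above by $1/2$. This proves eq. (22).

### C. Higher Dimensions

**Theorem 3.** *In the probe limit on the planar black brane in $AdS_{d+1}$, with $d\ge4$ and $\Delta>(d-2)/2$, every stable superfluid has $c_2^2<1/(d-1)$.*

Now $f=1-z^d$, $\sigma=2Kz^{1-d}$ and $Q=-z^{3-d}\phi'$. Choose the constant $q=-(d-2)Q_h$ in eqs. (A4) and (A5) of the appendix. With $\nu=(d-1)n+q$, they give

$$
\epsilon_{nn}\nu^2-2\mu\nu+(d-1)\mu n\le Q_h^2-d\,\mathcal K_h . \tag{23}
$$

As a check, on the exact $d=4$ solution of ref. [11] the two sides are $8Q_h^2/3\mu^2$ and $4Q_h^2/\mu^2$.

Let $r=(1-z^{d-2})/(d-2)$ and $\hat\sigma=z^{3-d}\sigma$. Then $\ddot\phi=\hat\sigma\phi/f$, $\dot f=d\,z^2$ and $\phi\ge Q_hr$. The London equation says that $\mu n_s$ is the minimum of $\int(f\dot a^2+\hat\sigma a^2)\,dr$ over functions with boundary value $\mu$. For the trial function $a=\phi/f$,

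$$
f\dot a^2+\hat\sigma a^2=\left(\frac{\phi\dot\phi}{f}-\frac{\dot f\phi^2}{2f^2}\right)^{\!\cdot}+\frac{\ddot f\phi^2}{2f^2}.
$$

The bracket equals $\mu n$ at the boundary and $Q_h^2/2d$ at the horizon, and $\ddot f\le0$.

For $d\ge4$ we have $r=\int_z^1\zeta^{d-3}d\zeta\ge z^{d-4}(1-z^2)/2$. Hence

$$
f=(d-2)r+z^{d-2}(1-z^2)\le(d-2+2z^2)\,r .
$$

With $t=z^2$, it follows that

$$
\mu n_n\ge Q_h^2\left[\frac1{2d}+\frac d2\int_0^1\frac{dt}{(d-2+2t)^2}\right]=\frac{d-1}{d(d-2)}\,Q_h^2>\frac{Q_h^2}{d-1}.
$$

Eq. (23) then gives

$$
\epsilon_{nn}\nu^2<2\mu\nu-(d-1)\mu n_s\le\frac{\mu\nu^2}{(d-1)n_s},
$$

and so $n_s\epsilon_{nn}/\mu<1/(d-1)$. ∎

## V. A Closing Comment

Eq. (1) involves only measurable quantities. A conformal superfluid that violated it could not be described by a stable solution of the action (3), whatever the choice of $V$, $K$ and $\kappa$.

The argument has limits. At finite $\kappa$, I have assumed that the stable solution exists; I have proved this only in the probe limit. With backreaction, the proof is specific to $AdS_4$, and I have not obtained the corresponding bound in $AdS_5$. Scalar sources, background superflow and a field dependent gauge coupling are not covered. Finally, although $1/2$ is optimal, I do not claim the same for the dependence on $n_n/n_s$ in eq. (1).

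## Appendix: Deriving the Bound on the Compressibility

Continue $\psi$, $Q'/\sigma$ and $q'/\sigma$ smoothly a little way past $z=1$. Nothing below depends on how this is done. Let $q_b$ be the boundary value of $q$. The deformed data have

$$
\mathcal K_\tau=\mathcal K+\tau\frac{Q'q'}{\sigma}+\tau^2\frac{q'^2}{2\sigma},\qquad U_\tau=U+\tau Qq+\frac{\tau^2q^2}{2},
$$

and the constraint is

$$
p_\tau'=\kappa^2z^3\mathcal K_\tau p_\tau+U_\tau,\qquad p_\tau(e^\tau)=0 .
$$

Expand $p_\tau=p+\tau p_1+\frac12\tau^2p_2+\dots$. By eq. (4), $N$ is an integrating factor at each order.

At first order,

$$
(Np_1)'=N\left(\frac{fQ'q'}{\sigma}+Qq\right)=-(\phi q)',\qquad p_1(1)=-U_h .
$$

Since $\kappa^2U_h=f_h'$, we have $N_hU_h=-2sT$. Therefore

$$
Np_1=2sT-\phi q,\qquad \frac{dE}{d\tau}\Big|_0=-2sT+\mu q_b , \tag{A1}
$$

in agreement with the first law.

At second order,

$$
(Np_2)'=N\left(\frac{fq'^2}{\sigma}+q^2\right)+2\kappa^2z^3\frac{Q'q'}{\sigma}Np_1
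=N\left(\frac{fq'^2}{\sigma}+q^2\right)-\Gamma\phi\,(2-\lambda\phi q)\,q' . \tag{A2}
$$

The horizon condition is $p_2+2p_1'+p''+p'=0$ at $z=1$. There, eq. (5) reduces to $V_\psi=2f'\psi'$, and Gauss's law to $Q'=\sigma Q/f'$. Together they give

$$
V_\psi\psi'+QQ'=2f'\mathcal K . \tag{A3}
$$

This is the step that eliminates the potential. At the horizon we then have

$$
p'=U,\qquad p_1'=Qq-f'\mathcal K,\qquad p''=3f'\mathcal K-4U+2Q^2 ,
$$

so that $p_2=3U-f'\mathcal K-2Q^2-2Qq$ there. Integrating eq. (A2) and changing variable from $z$ to $r$,

$$
\frac{d^2E}{d\tau^2}\Big|_0=-p_2\big|_{z=0}=6sT+\mathcal R[q].
$$

With eq. (A1), this says that $(\partial_\tau^2+3\partial_\tau)E-3\mu q_b=\mathcal R[q]$ at $\tau=0$.

Now compare with the equation of state. I keep the boundary dimension $d$ general for use in Section IV C. By scale invariance, the equilibrium energy at the entropy and charge of the deformed data is

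$$
\bar E(\tau)=e^{-d\tau}\,\epsilon\!\left(s,\;e^{(d-1)\tau}(n+\tau q_b)\right).
$$

By eq. (8), $E-\bar E$ is non-negative, and it vanishes at $\tau=0$. Its first derivative there is zero and its second is non-negative. Differentiating $\bar E$, with $\nu=(d-1)n+q_b$, gives

$$
\epsilon_{nn}\nu^2-2\mu\nu+(d-1)\mu n\le(\partial_\tau^2+d\,\partial_\tau)E\big|_0-d\mu q_b . \tag{A4}
$$

For $d=3$ this is eq. (15).

In the probe limit, the gravitational part of the energy is proportional to $e^{-d\tau}$ and drops out of eq. (A4). What remains is, up to $\tau$-independent counterterms,

$$
F(\tau)=\int_0^{e^\tau}\left[(1-e^{-d\tau}z^d)\,\mathcal K_\tau+U_\tau\right]dz .
$$

Here $\mathcal K=z^{1-d}\psi'^2+Q'^2/2\sigma$ and $U=z^{-d-1}V+z^{d-3}Q^2/2$, with $Q$ replaced by $Q+\tau q$ in $\mathcal K_\tau$ and $U_\tau$. Eq. (A3) still holds, with $f_h'=-d$. Direct differentiation gives

$$
(\partial_\tau^2+d\,\partial_\tau)F\big|_0-d\mu q_b=(d-1)Q_h^2+2Q_hq_h-d\,\mathcal K_h+\int_0^1\left[z^{d-3}q^2+\frac{fq'^2}{\sigma}-\frac{2d\,z^d\phi\,q'}{f}\right]dz . \tag{A5}
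$$

For $d=3$ the right side is eq. (16) at $\lambda=0$, so Section III applies in the probe limit as well.
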